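\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\newcommand{\s}{\subseteq}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\po}{\mathbb P}
\newcommand{\ba}{\mathbb B}
\newcommand{\cont}{\mathfrak c}
\newcommand{\calkin}{\mathcal Q}
\newcommand{\pof}{\mathcal P(\omega)/\mathrm{fin}}
\newcommand{\cstar}{$\mathrm C^*$}

\title{On chains of projections in the Calkin algebra}
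\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Cohen model there is no chain of length $\omega_2$ in $\pof$, by a theorem of Kunen, and none among the projections of the Calkin algebra, by a theorem of Vaccaro. We prove that the first of these statements does not imply the second. In fact it is consistent, with the continuum arbitrarily large, that $\pof$ has no chain of length $\omega_2$ while every abelian \cstar-algebra of density at most continuum embeds into the Calkin algebra. Thus ZFC does not decide whether $\pof$ and the projections of the Calkin algebra contain the same linear orders.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $\calkin$ is the Calkin algebra, the quotient of the bounded operators on $\ell_2$ by the compact ones, and $\cont$ is $2^{\aleph_0}$. An embedding of \cstar-algebras is an injective $*$-homomorphism. A \emph{chain of length $\lambda$} in a partial order is a strictly increasing sequence of order type $\lambda$.

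The Calkin algebra is the noncommutative counterpart of $\ell_\infty/c_0$, and its projections are the counterpart of $\pof$. Diagonal operators embed $\pof$ into the projections of $\calkin$, so every linear order found in the former is also found in the latter. The comparison of the chains in these two partial orders goes back to Hadwin \cite{hadwin} and Wofsey \cite{wofsey}. Our concern is whether the Calkin algebra can have more of them. We start by recalling three situations in which the two structures behave alike.

The first settles the matter under the Continuum Hypothesis (CH).

\begin{theorem}[\cite{parovicenko}, \cite{fhv}]\label{alephone}
Every Boolean algebra of size at most $\aleph_1$ embeds into $\pof$, and every \cstar-algebra of density at most $\aleph_1$ embeds into $\calkin$.
\end{theorem}

So the first length at which a difference could appear is $\omega_2$. In the best understood model of the failure of CH, chains of this length are missing from both sides.

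\begin{theorem}[\cite{kunen}, \cite{vaccaro}]
After adding Cohen reals to a model of CH, there is no chain of length $\omega_2$ in $\pof$, and there is none among the projections of $\calkin$.
\end{theorem}

Under Martin's Axiom with $\cont>\aleph_2$ they are present on both sides. It is folklore that any Boolean algebra can be embedded into $\pof$ by a ccc forcing, and Farah, Katsimpas and Vaccaro proved the noncommutative version.

\begin{theorem}[\cite{fkv}]
For every \cstar-algebra $A$ there is a ccc poset $\mathbb E_A$ forcing that $A$ embeds into $\calkin$. Under Martin's Axiom, every \cstar-algebra of density less than $\cont$ embeds into $\calkin$.
\end{theorem}

One difference between the two structures is known. Dow and Hart \cite{dowhart} showed that under the Open Colouring Axiom the measure algebra does not embed into $\pof$, whereas $L^\infty[0,1]$ always embeds into $\calkin$. This says nothing about linear orders, since every linearly ordered subset of the measure algebra embeds into the reals.

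The problem of which linear orders embed into the projections of $\calkin$ is raised in the introduction of \cite{fkv}. We treat it in the following comparative form.

\begin{question}\label{mainquestion}
Does every linear order which embeds into the projections of $\calkin$ embed into $\pof$? Is this so at least for well-orders?
\end{question}

Farah, Katsimpas and Vaccaro expected that one can force an abelian algebra into $\calkin$ without forcing it into $\ell_\infty/c_0$, and they proposed their own poset as the witness.

\begin{conjecture}[{\cite[\S5]{fkv}}]\label{fkvconj}
If $A$ is an abelian \cstar-algebra of density greater than $\cont$, then $\mathbb E_A$ forces that $A$ does not embed into $\ell_\infty/c_0$.
\end{conjecture}

In this generality the conjecture is false for a simple reason. If $A=c_0(\lambda)$, then $\mathbb E_A$ forces $\cont\geq\lambda$, and an almost disjoint family then embeds $A$ into $\ell_\infty/c_0$. What remains is the problem of whether the predicted phenomenon occurs at all. We show that it does, and that both parts of Question~\ref{mainquestion} can have a negative answer.

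\begin{thma}
It is consistent with ZFC that the projections of $\calkin$ contain a chain of length $\omega_2$ and $\pof$ does not. Hence both parts of Question~\ref{mainquestion} are independent of ZFC.
\end{thma}

The gap can be made as wide as Theorem~\ref{alephone} and cardinality allow. Baumgartner, Frankiewicz and Zbierski \cite{bfz}, following Laver's work on linear orders \cite{laver}, proved that $\pof$ can contain every Boolean algebra of size at most $\cont$ when CH fails. We obtain this universality for the Calkin algebra alone.

\begin{thmb}
Assume CH, and let $\kappa>\aleph_1$ be a regular cardinal with $\kappa^{<\kappa}=\kappa$. There is a ccc forcing extension in which $\cont=\kappa$ and the following hold.
\begin{enumerate}
\item Every abelian \cstar-algebra of density at most $\cont$ embeds into $\calkin$, and every linear order of size at most $\cont$ embeds into the projections of $\calkin$.
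\item There is no chain of length $\omega_2$ in $\pof$.
\end{enumerate}
\end{thmb}

The long chains of this model cannot be found in any block diagonal subalgebra of $\calkin$ either. Below, $\omega_2+1$ carries the order topology.

\begin{thmc}
In the extension of Theorem B, the algebra $C(\omega_2+1)$ embeds into $\calkin$, but it does not embed into $\prod_nM_{k_n}(\mathbb C)/\bigoplus_nM_{k_n}(\mathbb C)$ for any sequence $\langle k_n\mid n<\omega\rangle$ of positive integers. In particular, it does not embed into $\ell_\infty/c_0$.
\end{thmc}

The proof rests on one contrast. For sets of integers, the relation $x\setminus k\s y$ is transitive. The corresponding relations between operators hold only up to an error $\varepsilon$, and errors accumulate. Along a path of about $1/\varepsilon$ steps one can rotate a configuration of projections into an unrelated one without violating any single estimate. In our forcing this makes the two ends of the path independent over a small submodel. If the path follows a chain in $\pof$, its ends still satisfy an exact inclusion, and so some set from the submodel lies between them. The submodel has too few sets for this to happen all along a chain of length $\omega_2$.

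Several ingredients are borrowed. Our conditions, finite matrices together with promises that later blocks will be approximate representations, are modelled on the poset for quasidiagonal algebras in \cite[\S3.2]{fkv}. Building the universal object during the iteration is the strategy of \cite{laver} and \cite{bfz}. Slow rotation is a standard device in the study of quasidiagonality (compare \cite{voiculescu}), and the failure of transitivity for approximate orders also underlies the order properties of Banach spaces in \cite{shelahusvyatsov}. The main new step is the interpolation theorem, Theorem~\ref{interpolation}.

We do not analyse $\mathbb E_A$ itself, so we leave open whether Conjecture~\ref{fkvconj} holds for particular algebras such as $C(\cont^++1)$. We also do not know whether clause (ii) of Theorem B is compatible with $\cont>\aleph_2$ and the embeddability of all \cstar-algebras of density less than $\cont$. Recent work on abelian subalgebras of $\calkin$ in the Cohen model may be found in \cite{gk} and \cite{koszmider}. The latter asks, for a class of Boolean algebras, whether embeddability into $\calkin$ and into $\pof$ are equivalent in that model, and our results do not decide this.

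Section~\ref{sectionprep} contains the linear algebra that we need. In Section~\ref{sectioncalkin} we construct the forcing and prove clause (i) of Theorem B. In Section~\ref{sectionfin} we prove clause (ii) and deduce Theorems A and C.

\section{Preliminary lemmata}\label{sectionprep}

In a forcing poset, $q\leq p$ means that $q$ is stronger than $p$. For $x,y\s\omega$ we write $x\s^*y$ if $x\setminus y$ is finite. The norm of a matrix is its operator norm. If $b$ is an element of a Boolean algebra or of a unital \cstar-algebra, then $b^{[1]}:=b$ and $b^{[0]}:=1-b$. We use two basic facts about Boolean algebras, both in \cite{koppelberg}. The first is that they have the amalgamation property. The second is Sikorski's criterion: a map defined on generators extends to an embedding exactly when it preserves and reflects the vanishing of finite meets of generators and their complements.

\subsection{Diagrams and blocks}

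Let $E$ be a finite set of ordinals. A \emph{diagram} on $E$ is a nonempty set $D\s{}^E2$. The diagram of a family $\langle b_\xi\mid\xi\in E\rangle$ in a Boolean algebra is
$$\Big\{u\in{}^E2\ \Big|\ \bigwedge_{\xi\in E}b_\xi^{[u(\xi)]}\neq0\Big\}.$$
For any set $X$, let $D\res X:=\{u\res(E\cap X)\mid u\in D\}$.

An \emph{$(E,m)$-block} is a family $A=\langle A(\xi)\mid\xi\in E\rangle$ of complex $m\times m$ matrices, where $m=0$ is allowed. It is \emph{rational} if all entries are in $\mathbb Q+i\mathbb Q$. We write $A\res X$ for the restriction of $A$ to $E\cap X$. Direct sums and unitary conjugates of blocks are formed separately at each $\xi$, and $\|A-B\|$ is the maximum of the numbers $\|A(\xi)-B(\xi)\|$.

\begin{definition}
Let $D$ be a diagram on $E$ and let $\varepsilon>0$.
\begin{enumerate}
\item An $(E,m)$-block $\rho$ is a \emph{representation} of $D$ if there is an orthogonal decomposition $\mathbb C^m=\bigoplus_{u\in D}H_u$, possibly with zero summands, such that $\rho(\xi)$ acts on $H_u$ as the scalar $u(\xi)$ for all $\xi\in E$ and $u\in D$.
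\item An $(E,m)$-block $A$ is \emph{$(D,\varepsilon)$-good} if $\|A-\rho\|<\varepsilon$ for some representation $\rho$ of $D$.
\end{enumerate}
\end{definition}

For rational $A$ and $\varepsilon$, being $(D,\varepsilon)$-good is expressed by a first-order sentence about the real field, so it is absolute between the models that we consider.

\begin{lemma}\label{goodlemma}
Let $D$ be a diagram on $E$, let $E'\s E$, and let $\varepsilon>0$.
\begin{enumerate}
\item Direct sums and unitary conjugates of $(D,\varepsilon)$-good blocks are $(D,\varepsilon)$-good, and their restrictions to $E'$ are $(D\res E',\varepsilon)$-good.
\item Every rational $(D\res E',\varepsilon)$-good block is the restriction to $E'$ of a rational $(D,\varepsilon)$-good block.
\end{enumerate}
\end{lemma}
\begin{proof}
Clause (i) is immediate. For (ii), let $A$ be within $\varepsilon$ of a representation $\rho'$ of $D\res E'$. By choosing an extension in $D$ for each member of $D\res E'$, we extend $\rho'$ to a representation $\rho$ of $D$. For $\xi\in E\setminus E'$, let $A(\xi)$ be a rational matrix within $\varepsilon$ of $\rho(\xi)$.
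\end{proof}

\subsection{Perturbations, rotations and ranks}

The next lemma is well known. It matters that $\delta$ does not depend on the size of the matrices.

\begin{lemma}\label{perturbation}
For every finite set $C$ and every $\varepsilon>0$ there is $\delta>0$ with the following property. If $\rho,\rho'$ are $(C,m)$-blocks which are representations of a diagram on $C$, and $\|\rho-\rho'\|<2\delta$, then $W\rho'W^*=\rho$ for some unitary $W$ with $\|W-1\|<\varepsilon$.
\end{lemma}
\begin{proof}
For $s\in{}^C2$ let $P_s:=\prod_{\xi\in C}\rho(\xi)^{[s(\xi)]}$, and define $P'_s$ from $\rho'$ in the same way. Then $\|P_s-P'_s\|\leq2|C|\delta$. Let $T:=\sum_sP_sP'_s$. Since $T-1=\sum_s(P_s-P'_s)P'_s$, we have $\|T-1\|\leq2^{|C|+1}|C|\delta$. Also $TP'_s=P_sT$, so $T^*T$ commutes with every $P'_s$. If $\delta$ is small enough in terms of $|C|$ and $\varepsilon$, then $T$ is invertible and $W:=T(T^*T)^{-1/2}$ is as required.
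\end{proof}

For $m\times m$ matrices $a,b$ and $t\in[0,1]$, let
$$\rot_t(a,b):=O_t(a\oplus b)O_t^*,\qquad\text{where}\quad
O_t:=\begin{pmatrix}\cos\frac{\pi t}2&-\sin\frac{\pi t}2\\[2pt] \sin\frac{\pi t}2&\cos\frac{\pi t}2\end{pmatrix}\otimes1_m.$$

\begin{lemma}\label{rotation}
Let $a,b$ be $m\times m$ matrices of norm at most $1$, and let $t,t'\in[0,1]$.
\begin{enumerate}
\item $\rot_0(a,b)=a\oplus b$ and $\rot_1(a,b)=b\oplus a$.
\item $\rot_t(a,a)=a\oplus a$.
\item $\|\rot_t(a,b)-\rot_{t'}(a,b)\|\leq4|t-t'|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two clauses are direct computations. The third follows from $\|O_t-O_{t'}\|\leq\frac\pi2|t-t'|$.
\end{proof}

Our last lemma explains why the blocks of our generic operators must not have their boundaries fixed in advance.

\begin{lemma}\label{ranklemma}
If the projections of $\prod_nM_{k_n}(\mathbb C)/\bigoplus_nM_{k_n}(\mathbb C)$ contain a chain of length $\lambda$, then so does $\pof$.
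\end{lemma}
\begin{proof}
Let $\langle p_\alpha\mid\alpha<\lambda\rangle$ be the chain. Lift each $p_\alpha$ to a sequence of projections $\langle p_\alpha(n)\mid n<\omega\rangle$, and let $x_\alpha:=\{(n,i)\mid i<\rank p_\alpha(n)\}\s\omega\times\omega$. Suppose that $\alpha<\beta$. The nonzero projection $p_\beta-p_\alpha$ lifts to a sequence of projections $r(n)\leq1-p_\alpha(n)$, infinitely many of which are nonzero. Projections at distance less than $1$ have the same rank, so $\rank p_\beta(n)=\rank p_\alpha(n)+\rank r(n)$ for all large $n$. Hence $x_\alpha\setminus x_\beta$ is finite and $x_\beta\setminus x_\alpha$ is infinite.
\end{proof}

\section{The Calkin algebra}\label{sectioncalkin}

From now on $\kappa>\aleph_1$ is a regular cardinal with $\kappa^{<\kappa}=\kappa$. The forcing will add a Boolean algebra with generators $\langle b_\xi\mid\xi<\kappa\rangle$, together with an operator for each generator.

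\begin{definition}
A \emph{promise} is a triple $(E,D,\varepsilon)$, where $E\s\kappa$ is finite and nonempty, $D$ is a diagram on $E$, and $\varepsilon\in(0,1]$ is rational. We call $\varepsilon$ its \emph{tolerance}. A \emph{precondition} is a tuple $p=(F_p,n_p,A_p,\Pi_p)$ such that
\begin{enumerate}
\item $F_p\s\kappa$ is finite and $n_p<\omega$;
\item $A_p$ is a rational $(F_p,n_p)$-block;
\item $\Pi_p$ is a finite set of promises $(E,D,\varepsilon)$ with $E\s F_p$.
\end{enumerate}
An $(F,n)$-block $A$ \emph{continues} $p$ if $F\supseteq F_p$, $n\geq n_p$, and $A\res F_p=A_p\oplus B$ for a block $B$ such that $B\res E$ is $(D,\varepsilon)$-good for every $(E,D,\varepsilon)\in\Pi_p$. We let $q\leq p$ if $A_q$ continues $p$ and $\Pi_q\supseteq\Pi_p$.
\end{definition}

By Lemma~\ref{goodlemma}(i), this is a partial order. For $\eta\leq\kappa$, let $p\res\eta$ be the precondition $(F_p\cap\eta,n_p,A_p\res\eta,\Pi)$, where $\Pi$ consists of the promises $(E,D,\varepsilon)\in\Pi_p$ with $E\s\eta$. Then $p\leq p\res\eta$, and $q\leq p$ implies $q\res\eta\leq p\res\eta$.

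We define by recursion an increasing sequence of posets $\langle\po_\xi\mid\xi\leq\kappa\rangle$, each a complete suborder of the later ones. At the same time we define, for each finite nonempty $E\s\kappa$, a $\po_{\max E}$-name $\dot D(E)$ for a diagram on $E$. The names will be \emph{coherent}: if $\emptyset\neq E'\s E$, then it is forced that $\dot D(E)\res E'=\dot D(E')$.

Suppose that we have reached stage $\xi\leq\kappa$, so that $\po_\eta$ is defined for $\eta<\xi$ and $\dot D(E)$ is defined for $E\s\xi$.

\begin{definition}
$\po_\xi$ is the set of preconditions $p$ with $F_p\s\xi$ such that for every $(E,D,\varepsilon)\in\Pi_p$, letting $\eta:=\max E$, we have $p\res\eta\in\po_\eta$ and $p\res\eta\Vdash_{\po_\eta}\dot D(E)=D$.
\end{definition}

Note that if $p\in\po_\xi$ and $\eta<\xi$, then $p\res\eta\in\po_\eta\s\po_\xi$. The next three lemmata are proved at stage $\xi$ of the recursion, and we may assume them for the earlier stages.

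\begin{lemma}\label{gluing}
Let $\Sigma\s\po_\xi$ be finite, and let $A$ be a rational $(F,n)$-block with $F\s\xi$ which continues every member of $\Sigma$. Then $q:=(F,n,A,\bigcup_{p\in\Sigma}\Pi_p)$ is in $\po_\xi$ and extends every member of $\Sigma$.
\end{lemma}
\begin{proof}
Clearly $q\res\eta\leq p\res\eta$ for all $p\in\Sigma$ and $\eta\leq\xi$. We check that $q\res\eta\in\po_\eta$ by induction on $\eta\leq\xi$. Let $(E,D,\varepsilon)$ be a promise of $q\res\eta$, say from $\Pi_p$, and let $\zeta:=\max E<\eta$. Then $q\res\zeta$ is a member of $\po_\zeta$ extending $p\res\zeta$, so it forces $\dot D(E)=D$.
\end{proof}

In particular, any finite subset of $\xi$ can be added to $F_p$ without changing $n_p$ or $\Pi_p$.

\begin{lemma}\label{joint}
Let $p\in\po_\xi$ with $F_p\neq\emptyset$, and let $\varepsilon\in(0,1]$ be a rational which is at most every tolerance in $\Pi_p$. Then there are $q\leq p$ in $\po_\xi$ and a diagram $D$ on $F_p$ such that
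\begin{enumerate}
\item $(E,D\res E,\varepsilon)\in\Pi_q$ for every nonempty $E\s F_p$;
\item $A_q\res F_p=A_p\oplus B$ for a $(D,\varepsilon)$-good block $B$;
\item $D'=D\res E$ for every $(E,D',\varepsilon')\in\Pi_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta:=\max F_p$. Apply the lemma at stage $\eta$ to $p\res\eta$ to get $q_0$ and $D_0$. If $F_p=\{\eta\}$, take $q_0:=p\res\eta$ and $D_0:=\{\emptyset\}$ instead. Choose $q_1\leq q_0$ in $\po_\eta$ and $D$ with $q_1\Vdash\dot D(F_p)=D$. Coherence gives $D\res\eta=D_0$ as well as (iii).

By clauses (i) and (ii) for $q_0$, we have $A_{q_1}\res(F_p\cap\eta)=(A_p\res\eta)\oplus B_0$ for a $(D_0,\varepsilon)$-good block $B_0$. Use Lemma~\ref{goodlemma}(ii) to extend $B_0$ to a rational $(D,\varepsilon)$-good block $B$. Obtain $q$ from $q_1$ by adding the index $\eta$ with the matrix $A_p(\eta)\oplus B(\eta)$, the promises of $p$, and all promises $(E,D\res E,\varepsilon)$ with $\eta\in E\s F_p$. Then $q\res\eta=q_1$, which forces the diagrams of the added promises to be correct. So $q\in\po_\xi$. Clauses (i) and (ii) hold by construction, and (ii) and (iii) give $q\leq p$.
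\end{proof}

It follows that for any finite nonempty $E\s\xi$ and any $\varepsilon>0$, the conditions having a promise on $E$ with tolerance at most $\varepsilon$ are dense.

\begin{lemma}\label{complete}
$\po_\xi$ is ccc, and $\po_\eta$ is a complete suborder of $\po_\xi$ for every $\eta<\xi$.
\end{lemma}
\begin{proof}
By the $\Delta$-system lemma, among uncountably many conditions there are distinct $p,q$ such that $n_p=n_q$ and $A_p,A_q$ agree on $F_p\cap F_q$. The block $A_p\cup A_q$ continues both, so they are compatible by Lemma~\ref{gluing}.

If two members of $\po_\eta$ have a common extension $s$ in $\po_\xi$, then $s\res\eta$ is a common extension in $\po_\eta$. Now let $p\in\po_\xi$, where we may assume $F_p\neq\emptyset$, and let $\varepsilon,q,D$ be as in Lemma~\ref{joint}. It suffices to show that every $r\leq q\res\eta$ in $\po_\eta$ is compatible with $p$. We have $A_r\res(F_p\cap\eta)=(A_q\res(F_p\cap\eta))\oplus B'$ for a $(D\res\eta,\varepsilon)$-good block $B'$. Extend $B'$ to a rational $(D,\varepsilon)$-good block $B''$. The blocks $A_r$ and $(A_q\res F_p)\oplus B''$ agree on $F_r\cap F_p=F_p\cap\eta$, and their union continues both $r$ and $p$. Lemma~\ref{gluing} finishes the proof.
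\end{proof}

To complete stage $\xi<\kappa$ we have to choose the names $\dot D(E)$ with $\max E=\xi$. In the extension by $\po_\xi$, the diagrams chosen so far determine a Boolean algebra $\ba_\xi$ generated by elements $\langle b_\eta\mid\eta<\xi\rangle$, where $\ba_0=\{0,1\}$. We choose a name for a Boolean algebra $\ba_{\xi+1}$ generated by $\ba_\xi$ and one more element $b_\xi$, and we let $\dot D(E)$ name the diagram of $\langle b_\eta\mid\eta\in E\rangle$. This preserves coherence. Let $\po:=\po_\kappa$ and $\ba:=\ba_\kappa$.

The choices are made by bookkeeping, so that $\po$ forces the following.
\begin{itemize}
\item[$(\dagger)$] If $\eta<\kappa$ and $\mathbb A$ is a Boolean algebra generated by $\ba_\eta$ and one more element, then $\mathbb A$ embeds into $\ba$ over $\ba_\eta$.
\end{itemize}
This can be arranged in the usual way. Such an $\mathbb A$ is determined by the diagrams of its finite sets of generators, hence by a subset of a ground model set of size less than $\kappa$. Since $\po=\bigcup_{\xi<\kappa}\po_\xi$ is ccc and $\kappa$ is regular, this subset has a nice $\po_\xi$-name for some $\xi<\kappa$. As $\kappa^{<\kappa}=\kappa$, there are only $\kappa$ such names. When the bookkeeping presents a $\po_\xi$-name for $\mathbb A$ at a stage $\xi\geq\eta$, we let $\ba_{\xi+1}$ be an amalgam of $\ba_\xi$ and $\mathbb A$ over $\ba_\eta$, with the new generator of $\mathbb A$ as $b_\xi$.

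\begin{lemma}\label{universal}
$\po$ forces that every Boolean algebra of size at most $\kappa$ embeds into $\ba$.
\end{lemma}
\begin{proof}
Enumerate the algebra as $\langle a_i\mid i<\kappa\rangle$ and build the embedding by recursion, taking unions at limits. The image of the subalgebra generated by $\{a_j\mid j<i\}$ is contained in some $\ba_\eta$ with $\eta<\kappa$. Amalgamate $\ba_\eta$ over this subalgebra with the one generated by $\{a_j\mid j\leq i\}$, and apply $(\dagger)$.
\end{proof}

\begin{theorem}\label{embedding}
$\po$ forces that $\ba$ is isomorphic to a Boolean algebra of commuting projections in $\calkin$.
\end{theorem}
\begin{proof}
Let $G$ be generic, and let $D(E)$ be the value of $\dot D(E)$.

\begin{claim}\label{eigenclaim}
Let $u\in D(E)$. For arbitrarily large $n$ there is $p\in G$ with $E\s F_p$ and $n_p=n+1$ such that $A_p\res E$ has $u$, viewed as an $(E,1)$-block, as its last direct summand.
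\end{claim}
\begin{proof}
Let $r$ be any condition having a promise $(E,D(E),\varepsilon)$. Apply Lemma~\ref{joint} to $r$ to get $q$ and $D$, and choose $v\in D$ extending $u$. The block $(A_q\res F_r)\oplus v$ continues $r$. By Lemma~\ref{gluing} it gives an extension $p$ of $r$ of the required form with $n_p>n_r$. Since this can be repeated, the claim follows by genericity.
\end{proof}

So for each $\xi<\kappa$ there is a unique infinite matrix $T_\xi$ which has $A_p(\xi)$ as its initial direct summand whenever $p\in G$ and $\xi\in F_p$. Suppose that $p\in G$ has the promise $(E,D(E),\varepsilon)$. For every $q\leq p$ in $G$, the coordinates in $[n_p,n_q)$ carry a direct summand of $\langle T_\xi\mid\xi\in E\rangle$ which is $(D(E),\varepsilon)$-good, and $n_q$ can be arbitrarily large. In particular each $T_\xi$ is a bounded operator. Let $t_\xi$ be its image in $\calkin$.

Let $f$ be a $*$-polynomial in variables $\langle X_\xi\mid\xi\in E\rangle$ which vanishes on all representations of $D(E)$. There is a constant $K$, depending only on $f$, such that $\|f(B)\|\leq K\varepsilon$ for all $\varepsilon\leq1$ and all $(D(E),\varepsilon)$-good blocks $B$. By the previous paragraph, $\|f(\langle t_\xi\mid\xi\in E\rangle)\|\leq K\varepsilon$ for arbitrarily small $\varepsilon$, so this norm is $0$. It follows that the $t_\xi$ are commuting projections, and that $\prod_{\xi\in E}t_\xi^{[u(\xi)]}=0$ for $u\in{}^E2\setminus D(E)$.

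If $u\in D(E)$, then by Claim~\ref{eigenclaim} the operator $\prod_{\xi\in E}T_\xi^{[u(\xi)]}$ fixes infinitely many basis vectors, so it is not compact. By Sikorski's criterion, $b_\xi\mapsto t_\xi$ extends to an embedding of $\ba$.
\end{proof}

The following corollary gives clause (i) of Theorem B.

\begin{corollary}\label{partone}
$\po$ forces that $\cont=\kappa$, that every abelian \cstar-algebra of density at most $\cont$ embeds into $\calkin$, and that every linear order of size at most $\cont$ embeds into the projections of $\calkin$.
\end{corollary}
\begin{proof}
We have $\cont\leq\kappa$ because $\po$ is a ccc poset of size $\kappa=\kappa^{\aleph_0}$. We have $\cont\geq\kappa$ because $\ba$ has size $\kappa$ and embeds into $\calkin$.

An abelian \cstar-algebra of density at most $\kappa$ embeds into $C(K)$ for a compact Hausdorff space $K$ of weight at most $\kappa$. Such a $K$ is a continuous image of a closed subspace $L$ of ${}^\kappa2$, so $C(K)$ embeds into $C(L)$. By Lemma~\ref{universal} and Theorem~\ref{embedding}, the clopen algebra of $L$ is isomorphic to a Boolean algebra of projections in $\calkin$, and these projections generate a copy of $C(L)$. Finally, a linear order of size at most $\kappa$ embeds into a Boolean algebra of size at most $\kappa$.
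\end{proof}

\section{\texorpdfstring{The algebra $\pof$}{The algebra P(omega)/fin}}\label{sectionfin}

Fix a large regular cardinal $\chi$. We call $M\prec H(\chi)$ \emph{suitable} if it is closed under countable sequences and has $\po$ and the sequence of names $\dot D(E)$ as elements. For such an $M$, let $R:=M\cap\kappa$, so that $\po\cap M=\{p\in\po\mid F_p\s R\}$. A maximal antichain of $\po\cap M$ is countable, hence belongs to $M$, hence is maximal in $\po$. So $\po\cap M$ is a complete suborder of $\po$.

\begin{definition}
Let $M$ be suitable, and let $h:\kappa\setminus R\rightarrow[0,1]$ be a function.
\begin{enumerate}
\item A condition $p$ is \emph{left} if $h$ is $0$ on $F_p\setminus R$, and \emph{right} if $h$ is $1$ on $F_p\setminus R$.
\item A name $\dot x$ for a subset of $\omega$ is \emph{left} if for every $j<\omega$ the left conditions deciding ``$j\in\dot x$'' are predense. \emph{Right} names are defined in the same way.
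\item A condition $p$ is \emph{flat} if $|h(\xi)-h(\zeta)|<\varepsilon/8$ whenever $(E,D,\varepsilon)\in\Pi_p$ and $\xi,\zeta\in E\setminus R$.
\end{enumerate}
\end{definition}

A flat condition may connect the left to the right, but only through many small steps. The next theorem says that an inclusion forced by such a condition passes through the submodel.

\begin{theorem}\label{interpolation}
Let $M$ and $h$ be as above. Suppose that $\dot x$ is a left name, $\dot y$ is a right name, $k<\omega$, and $q$ is a flat condition forcing $\dot x\setminus k\s\dot y$. Then some $q^+\leq q$ forces that there is $Z\in V[\dot G\cap M]$ with $\dot x\setminus k\s Z\s\dot y$.
\end{theorem}
\begin{proof}
Let $F:=F_q$. We may assume that $0\in F$, so that $F\cap R\neq\emptyset$. Our aim is to find $q^+$ such that a left condition and a right condition can always be combined with $q$, provided that they come from generic filters which contain $q^+$ and agree on $M$. The possible obstruction is that the two conditions may impose conflicting relations with generators indexed in $R$. We begin by making $q^+$ anticipate all such conflicts.

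A \emph{side family} is a finite set $\Sigma$ of conditions, each of them left or right, such that $\Sigma\cup\{q\}$ has a common extension. Let $U\s{}^F2$ be nonempty, and let $C$ be finite with $F\cap R\s C\s R$. We say that $\Sigma$ \emph{refutes $U$ via $C$} if every common extension of $\Sigma\cup\{q\}$ forces the following.
\begin{itemize}
\item[$(*)$] There is no $w\in{}^C2$ such that, for every $u\in U$, some member of $\dot D(F\cup C)$ extends both $u$ and $w$.
\end{itemize}
By coherence, this remains true if we enlarge $C$ or pass to a larger side family. There are only finitely many sets $U$. So we can fix a side family $\Sigma$ which refutes as many of them as possible, and a single $C$ via which it refutes all of those. Then no side family containing $\Sigma$ refutes any further set.

Let $\varepsilon_0\in(0,1]$ be at most every tolerance in $\Pi_q$. Let $\delta\leq\varepsilon_0/8$ be a positive rational as in Lemma~\ref{perturbation} for $C$ and $\varepsilon_0/16$. Choose a common extension $q^+$ of $\Sigma\cup\{q\}$ which has a promise on $F\cup C$ with tolerance at most $\delta$, and let $D^+$ be the diagram of this promise.

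In the three claims below, $G^0$ and $G^1$ are $V$-generic filters on $\po$, in some outer model, such that
$$q^+\in G^0\cap G^1\qquad\text{and}\qquad G^0\cap M=G^1\cap M.$$
The first claim brings conditions from the two filters to a common length.

\begin{claim}\label{lengthclaim}
Let $\Sigma^0\s G^0$ and $\Sigma^1\s G^1$ be finite, and let $Y$ be the union of $F\cup C$ and the sets $F_p$ for $p\in\Sigma^0\cup\Sigma^1$. Then there are $n<\omega$ and rational $(Y,n)$-blocks $A^0,A^1$ such that $A^0\res R=A^1\res R$ and, for $i<2$,
\begin{enumerate}
\item $A^i$ continues every member of $\Sigma^i$;
\item $A^i\res(F\cup C)=(A_{q^+}\res(F\cup C))\oplus B^i$ for a $(D^+,\delta)$-good block $B^i$.
\end{enumerate}
\end{claim}
\begin{proof}
By density there is $r\in G^0\cap M$ with a promise $(Y\cap R,D_R,\varepsilon)$, where $\varepsilon$ is at most $\delta$ and at most every tolerance occurring in $\Sigma^0\cup\Sigma^1$. For $i<2$, choose $r_i\in G^i$ extending $r$, $q^+$ and all members of $\Sigma^i$, with $Y\s F_{r_i}$. By Lemma~\ref{gluing},
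$$r_i':=(F_r,n_{r_i},A_{r_i}\res F_r,\Pi_r)$$
is a condition. It lies in $M$ and is extended by $r_i$, so it belongs to $G^i\cap M$. Hence $r_0'$ and $r_1'$ have a common extension $r^*$. Let $n:=n_{r^*}$. For $i<2$ we have
$$A_{r^*}\res(Y\cap R)=(A_{r_i}\res(Y\cap R))\oplus B_i'$$
for a $(D_R,\varepsilon)$-good block $B_i'$.

Let $D^i$ be the value of $\dot D(Y)$ under $G^i$. The diagrams $D_R$ and $D^+$, and those of the promises occurring in $\Sigma^i$, are restrictions of $D^i$. Extend $B_i'$ to a rational $(D^i,\varepsilon)$-good block $B_i''$, and let $A^i:=(A_{r_i}\res Y)\oplus B_i''$. Both blocks agree with $A_{r^*}$ on $Y\cap R$. Clauses (i) and (ii) follow from the choice of $r_i$ and $\varepsilon$.
\end{proof}

The second claim is where the rotation takes place.

\begin{claim}\label{mixclaim}
Let $\Sigma^0\s G^0$ be a finite set of left conditions, and let $\Sigma^1\s G^1$ be a finite set of right conditions. Suppose that there is a side family $\Sigma'\supseteq\Sigma$ such that every common extension of $\Sigma'\cup\{q\}$ forces $\dot D(E)=D$ for every promise $(E,D,\varepsilon)$ occurring in $\Sigma^0\cup\Sigma^1$. Then $\Sigma^0\cup\Sigma^1\cup\{q\}$ has a common extension.
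\end{claim}
\begin{proof}
Let $Y,n,A^i,B^i$ be given by Claim~\ref{lengthclaim}, and let $m:=n-n_{q^+}$. Choose representations $\rho^0,\rho^1$ of $D^+$ with $\|B^i-\rho^i\|<\delta$. As $B^0\res C=B^1\res C$, the restrictions of $\rho^0$ and $\rho^1$ to $C$ are less than $2\delta$ apart. After conjugating $\rho^1$ by a unitary from Lemma~\ref{perturbation}, we have
\begin{equation}\label{close}
\rho^0\res C=\rho^1\res C\qquad\text{and}\qquad\|B^i-\rho^i\|<\varepsilon_0/4\quad(i<2).
\end{equation}
For $s\in D^+\res C$, let $U_s:=\{v\res F\mid v\in D^+,\ v\res C=s\}$. By \eqref{close} there are orthogonal decompositions
$$\mathbb C^m=\bigoplus_{s\in D^+\res C}H_s\qquad\text{and}\qquad H_s=\bigoplus_{u\in U_s}H^i_{s,u}\quad(i<2),$$
where $H_s$ does not depend on $i$, such that $\rho^i(\xi)$ acts on $H^i_{s,u}$ as the scalar $u(\xi)$ for all $\xi\in F$.

Fix $s$. The family $\Sigma$ does not refute $U_s$: otherwise it would do so via $C$, whereas $q^+$ forces that $w:=s$ is a counterexample to $(*)$. By the maximality of $\Sigma$, the family $\Sigma'$ does not refute $U_s$ via $Y\cap R$. So some common extension of $\Sigma'\cup\{q\}$ forces the failure of $(*)$ for $U_s$ and $Y\cap R$, and decides $\dot D(Y)$. This gives $w_s\in{}^{Y\cap R}2$ and, for each $u\in U_s$, a function $v_{s,u}\in{}^Y2$ extending both $u$ and $w_s$. By the hypothesis on $\Sigma'$, we have $v_{s,u}\res E\in D$ for every promise $(E,D,\varepsilon)$ occurring in $\Sigma^0\cup\Sigma^1$.

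For $i<2$, let $\sigma^i$ be the $(Y,m)$-block such that $\sigma^i(\xi)$ acts on $H^i_{s,u}$ as the scalar $v_{s,u}(\xi)$. It has three properties.
\begin{enumerate}[label={(\alph*)}]
\item $\sigma^i\res F=\rho^i\res F$.
\item $\sigma^0\res R=\sigma^1\res R$, since for $\xi\in Y\cap R$ both act on $H_s$ as $w_s(\xi)$.
\item $\sigma^i\res E$ is a representation of $D$ for every promise $(E,D,\varepsilon)$ occurring in $\Sigma^0\cup\Sigma^1$.
\end{enumerate}
Now define a $(Y,n+m)$-block $A^*$ by
$$A^*(\xi):=\begin{cases}
A^0(\xi)\oplus\sigma^1(\xi)&\text{if $\xi\in R$ or $h(\xi)=0$,}\\
A^1(\xi)\oplus\sigma^0(\xi)&\text{if $\xi\in R$ or $h(\xi)=1$,}\\
A_{q^+}(\xi)\oplus\rot_{h(\xi)}(\rho^0(\xi),\rho^1(\xi))&\text{otherwise.}
\end{cases}$$
The first two cases agree on $R$ by (b). In the third case $\xi\in F$, because the members of $\Sigma^0\cup\Sigma^1$ are left or right.

If $p\in\Sigma^i$, then $A^*\res F_p=(A^i\oplus\sigma^{1-i})\res F_p$. So $A^*$ continues $p$, by (c) and Claim~\ref{lengthclaim}(i).

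Next we check that $A^*$ continues $q$. By (a), Claim~\ref{lengthclaim}(ii), \eqref{close} and Lemma~\ref{rotation}(i), we have $A^*\res F=(A_{q^+}\res F)\oplus B^*$, where
$$\|B^*(\xi)-\rot_{h(\xi)}(\rho^0(\xi),\rho^1(\xi))\|<\varepsilon_0/4\qquad(\xi\in F\setminus R).$$
If $\xi\in F\cap R$, then $\rho^0(\xi)=\rho^1(\xi)$, so by Lemma~\ref{rotation}(ii) the same estimate holds with any $t\in[0,1]$ in place of $h(\xi)$. Let $(E,D,\varepsilon)\in\Pi_q$. Put $t:=h(\zeta)$ for some $\zeta\in E\setminus R$, or $t:=0$ if $E\s R$. The block
$$\langle\rot_t(\rho^0(\xi),\rho^1(\xi))\mid\xi\in E\rangle$$
is a representation of $D^+\res E=D$. Since $q$ is flat, Lemma~\ref{rotation}(iii) shows that its distance from $B^*\res E$ is less than $\varepsilon/4+4\cdot\varepsilon/8<\varepsilon$. So $B^*\res E$ is $(D,\varepsilon)$-good. As $A_{q^+}$ continues $q$, so does $A^*$.

Irrational entries of $A^*(\xi)$ can occur only in the last summand displayed in its definition. We have verified finitely many strict inequalities, and they survive when these summands are replaced by sufficiently close rational matrices. Lemma~\ref{gluing} then gives the common extension.
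\end{proof}

\begin{claim}\label{independenceclaim}
If $a\in G^0$ is left and $b\in G^1$ is right, then $a$, $b$ and $q$ have a common extension.
\end{claim}
\begin{proof}
We show by induction on $\xi\leq\kappa$ that $\Sigma_\xi:=\Sigma\cup\{a\res\xi,b\res\xi\}$ is a side family. The case $\xi=\kappa$ is the claim. Since $q^+$ extends every member of $\Sigma$, we have $\Sigma\s G^0\cap G^1$. So each $\Sigma_\xi$ is the union of a set of left conditions in $G^0$ and a set of right conditions in $G^1$.

The conditions $a\res0$ and $b\res0$ have no promises, so Claim~\ref{mixclaim} applies to $\Sigma_0$ with $\Sigma':=\Sigma$. Suppose that $\Sigma_\xi$ is a side family. If $(E,D,\varepsilon)$ is a promise of $a\res(\xi+1)$, then $\max E\leq\xi$, so $a\res\xi$ already forces $\dot D(E)=D$. The same is true for $b$. Thus Claim~\ref{mixclaim} applies to $\Sigma_{\xi+1}$ with $\Sigma':=\Sigma_\xi$. Finally, if $\xi$ is a limit, then $\Sigma_\xi=\Sigma_\zeta$ for some $\zeta<\xi$.
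\end{proof}

To finish, let $G$ be generic with $q^+\in G$, and let $x,y$ be the values of $\dot x,\dot y$. In $V[G\cap M]$, form the quotient $\po/(G\cap M)$ of all conditions compatible with every member of $G\cap M$. Let $Z$ be the set of $j\geq k$ such that some $r\leq q^+$ in the quotient forces $j\in\dot x$. Since $G$ is contained in the quotient, $x\setminus k\s Z$.

Suppose that $j\in Z\setminus y$, as witnessed by $r$. Forcing over $V[G]$ with the quotient below $r$ gives a $V$-generic filter $G^0$ with $r\in G^0$ and $G^0\cap M=G\cap M$. Let $G^1:=G$. There are a left condition $a\in G^0$ forcing $j\in\dot x$ and a right condition $b\in G^1$ forcing $j\notin\dot y$. By Claim~\ref{independenceclaim} they have a common extension with $q$. This is impossible, because $j\geq k$ and $q$ forces $\dot x\setminus k\s\dot y$. So $Z\s y$.
\end{proof}

It remains to show that any chain of length $\omega_2$ would produce a flat condition, and that this happens arbitrarily far along the chain.

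\begin{theorem}\label{nochain}
Assume CH. Then $\po$ forces that $\pof$ has no chain of length $\omega_2$.
\end{theorem}
\begin{proof}
Suppose that $p^*$ forces that $\langle\dot x_\alpha\mid\alpha<\omega_2\rangle$ is a sequence of subsets of $\omega$ which is strictly increasing modulo finite. For $\alpha<\omega_2$ and $j<\omega$, fix a maximal antichain $J(\alpha,j)$ of conditions deciding ``$j\in\dot x_\alpha$''. For $\alpha<\beta<\omega_2$, fix a maximal antichain $I(\alpha,\beta)$ below $p^*$, each member of which forces $\dot x_\alpha\setminus k\s\dot x_\beta$ for some particular $k$. Let
$$X(\alpha,\beta):=\bigcup\Big\{F_p\ \Big|\ p\in I(\alpha,\beta)\cup\bigcup_{j<\omega}\big(J(\alpha,j)\cup J(\beta,j)\big)\Big\},$$
which is a countable set. For $\xi<\kappa$, let $\rk(\xi)$ be the least $\beta$ such that $\xi\in X(\alpha,\beta)$ for some $\alpha<\beta$, and let $\rk(\xi):=\omega_2$ if there is none. Using CH, fix for each $\nu<\omega_2$ a suitable $M_\nu$ of size $\aleph_1$ which contains every $\xi$ with $\rk(\xi)<\nu$.

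\begin{claim}\label{tailclaim}
For each $\nu<\omega_2$ there is $\gamma_\nu<\omega_2$ such that $p^*$ forces: if $\gamma_\nu\leq\alpha<\beta<\omega_2$, then no $Z\in V[\dot G\cap M_\nu]$ satisfies $\dot x_\alpha\s^*Z\s^*\dot x_\beta$.
\end{claim}
\begin{proof}
Work in a generic extension by some $G\ni p^*$. By CH and the chain condition, $V[G\cap M_\nu]$ has only $\aleph_1$ subsets of $\omega$. For each such $Z$ which is almost contained in some $x_\beta$, let $\beta(Z)$ be the least such $\beta$. If $x_\alpha\s^*Z\s^*x_\beta$, then $\alpha\leq\beta(Z)$. The ordinals $\beta(Z)$ are bounded in $\omega_2$, and by the chain condition a bound can be fixed in $V$.
\end{proof}

Let $G$ be generic with $p^*\in G$, and work in $V[G]$. For $\alpha<\beta<\omega_2$, let $e(\alpha,\beta)$ be the member of $I(\alpha,\beta)$ which lies in $G$.

\begin{claim}\label{pathclaim}
There are a positive integer $N$, an ordinal $\nu<\omega_2$, and ordinals
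$$\gamma_\nu\leq\beta_0<\alpha_1<\beta_1<\dots<\alpha_{N+1}<\beta_{N+1}<\omega_2$$
such that for every $i\leq N$,
\begin{enumerate}
\item every tolerance in $e(\alpha_{i+1},\beta_{i+1})$ is greater than $8/N$;
\item every $\xi\in X(\beta_i,\alpha_{i+1})\cup X(\alpha_{i+1},\beta_{i+1})$ has $\rk(\xi)<\nu$ or $\rk(\xi)\geq\beta_i$.
\end{enumerate}
\end{claim}
\begin{proof}
For each $\beta<\omega_2$ of cofinality $\omega_1$ there is $N$ such that, for cofinally many $\alpha<\beta$, every tolerance in $e(\alpha,\beta)$ is greater than $8/N$. Fix $N$ which works for all $\beta$ in a stationary set $S_0$ of ordinals of cofinality $\omega_1$.

We define stationary sets $S_{l+1}\s S_0$ and ordinals $\nu_l<\omega_2$ by recursion on $l\leq N$. Given $S_l$, choose for each $\beta\in S_0$ an ordinal $g_l(\beta)\in S_l$ above $\beta$. Then choose $f_l(\beta)$ strictly between $\beta$ and $g_l(\beta)$ such that every tolerance in $e(f_l(\beta),g_l(\beta))$ is greater than $8/N$. The set
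$$\beta\cap\{\rk(\xi)\mid\xi\in X(\beta,f_l(\beta))\cup X(f_l(\beta),g_l(\beta))\}$$
is countable, hence bounded in $\beta$. By Fodor's lemma it is contained in a fixed $\nu_l$ for all $\beta$ in a stationary set $S_{l+1}\s S_0$.

Let $\nu:=\max_{l\leq N}\nu_l$, and pick $\beta_0\in S_{N+1}$ above $\gamma_\nu$. For $i\leq N$, given $\beta_i\in S_{N+1-i}$, let $\alpha_{i+1}:=f_{N-i}(\beta_i)$ and $\beta_{i+1}:=g_{N-i}(\beta_i)$.
\end{proof}

Let $M:=M_\nu$ and $R:=M\cap\kappa$. For $\xi\in\kappa\setminus R$, define
$$h(\xi):=\frac1N\,\big|\{l\in\{1,\dots,N\}\mid\beta_l\leq\rk(\xi)\}\big|.$$
This function is in $V$, since it is defined from $\rk$, $R$ and finitely many ordinals. Every $\xi\in X(\alpha,\beta)$ has $\rk(\xi)\leq\beta$, and every $\xi\in\kappa\setminus R$ has $\rk(\xi)\geq\nu$. So Claim~\ref{pathclaim}(ii) gives the following.
\begin{itemize}
\item For $i\leq N$, the function $h$ is constantly $i/N$ on $X(\beta_i,\alpha_{i+1})\setminus R$.
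\item For $i<N$, it takes only the values $i/N$ and $(i+1)/N$ on $X(\alpha_{i+1},\beta_{i+1})\setminus R$.
\end{itemize}
Taking $i=0$ and $i=N$ in the first point, we see that $\dot x_{\beta_0}$ is a left name and $\dot x_{\beta_N}$ is a right name. Together with Claim~\ref{pathclaim}(i), the two points show that all members of
$$\Gamma:=\{e(\beta_i,\alpha_{i+1}),\ e(\alpha_{i+1},\beta_{i+1})\mid i<N\}$$
are flat. Let $r\in G$ be a common extension of $\Gamma$. By Lemma~\ref{gluing}, so is
$$q:=\Big(F_r,n_r,A_r,\bigcup_{e\in\Gamma}\Pi_e\Big),$$
and $q$ is flat because it has no promises other than those occurring in $\Gamma$. It extends $p^*$. Each member of $\Gamma$ forces one inclusion along the path $\beta_0,\alpha_1,\beta_1,\dots,\beta_N$ beyond some integer. If $k$ is the largest of these integers, then $q$ forces $\dot x_{\beta_0}\setminus k\s\dot x_{\beta_N}$.

Now apply Theorem~\ref{interpolation} in $V$. Some extension of $q$ forces that there is $Z\in V[\dot G\cap M_\nu]$ with $\dot x_{\beta_0}\s^*Z\s\dot x_{\beta_N}$. As $\beta_0\geq\gamma_\nu$, this contradicts Claim~\ref{tailclaim}.
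\end{proof}

Corollary~\ref{partone} and Theorem~\ref{nochain} together prove Theorem B. The remaining two corollaries are Theorems A and C.

\begin{corollary}
It is independent of ZFC whether the projections of $\calkin$ and $\pof$ contain the same linear orders, and whether they contain the same well-orders.
\end{corollary}
\begin{proof}
Under CH, both contain exactly the linear orders of size at most $\aleph_1$, by Theorem~\ref{alephone}. On the other hand, apply Theorem B over a model of GCH with $\kappa=\aleph_2$. In the extension, $\omega_2$ embeds into the projections of $\calkin$ but not into $\pof$.
\end{proof}

\begin{corollary}
Assume CH. Then $\po$ forces that $C(\omega_2+1)$ embeds into $\calkin$, and that it does not embed into any algebra of the form $\prod_nM_{k_n}(\mathbb C)/\bigoplus_nM_{k_n}(\mathbb C)$.
\end{corollary}
\begin{proof}
The algebra $C(\omega_2+1)$ has density $\aleph_2\leq\kappa$, so it embeds into $\calkin$ by Corollary~\ref{partone}. The characteristic functions of the intervals $[0,\alpha]$ for $\alpha<\omega_2$ form a chain of projections of length $\omega_2$. So the second assertion follows from Lemma~\ref{ranklemma} and Theorem~\ref{nochain}.
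\end{proof}

\begin{thebibliography}{99}

\bibitem{bfz} J. Baumgartner, R. Frankiewicz and P. Zbierski, \emph{Embedding of Boolean algebras in $P(\omega)/\mathrm{fin}$}, Fund. Math. \textbf{136} (1990), 187--192.

\bibitem{dowhart} A. Dow and K. P. Hart, \emph{The measure algebra does not always embed}, Fund. Math. \textbf{163} (2000), 163--176.

\bibitem{fhv} I. Farah, I. Hirshberg and A. Vignati, \emph{The Calkin algebra is $\aleph_1$-universal}, Israel J. Math. \textbf{237} (2020), 287--309.

\bibitem{fkv} I. Farah, G. Katsimpas and A. Vaccaro, \emph{Embedding \cstar-algebras into the Calkin algebra}, Int. Math. Res. Not. IMRN (2021); arXiv:1810.00255.

\bibitem{gk} D. G{\l}odkowski and P. Koszmider, \emph{Products of \cstar-algebras that do not embed into the Calkin algebra}, arXiv:2412.11191.

\bibitem{hadwin} D. Hadwin, \emph{Maximal nests in the Calkin algebra}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1109--1113.

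\bibitem{koppelberg} S. Koppelberg, \emph{Handbook of Boolean algebras, Vol. 1}, North-Holland, Amsterdam, 1989.

\bibitem{koszmider} P. Koszmider, \emph{Small masas of the Calkin algebra in the Cohen model}, arXiv:2609.12916.

\bibitem{kunen} K. Kunen, \emph{Inaccessibility properties of cardinals}, Ph.D. thesis, Stanford University, 1968.

\bibitem{laver} R. Laver, \emph{Linear orders in $(\omega)^\omega$ under eventual dominance}, in Logic Colloquium '78, North-Holland, Amsterdam, 1979, 299--302.

\bibitem{parovicenko} I. I. Parovi\v{c}enko, \emph{On a universal bicompactum of weight $\aleph$}, Dokl. Akad. Nauk SSSR \textbf{150} (1963), 36--39.

\bibitem{shelahusvyatsov} S. Shelah and A. Usvyatsov, \emph{Banach spaces and groups---order properties and universal models}, Israel J. Math. \textbf{152} (2006), 245--270.

\bibitem{vaccaro} A. Vaccaro, \emph{\cstar-algebras and the uncountable: a systematic study of the combinatorics of the uncountable in the noncommutative framework}, Ph.D. thesis, York University, 2019.

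\bibitem{voiculescu} D. Voiculescu, \emph{A note on quasi-diagonal \cstar-algebras and homotopy}, Duke Math. J. \textbf{62} (1991), 267--271.

\bibitem{wofsey} E. Wofsey, \emph{$P(\omega)/\mathrm{fin}$ and projections in the Calkin algebra}, Proc. Amer. Math. Soc. \textbf{136} (2008), 719--726.

\end{thebibliography}

\end{document}
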